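\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\TT{\mathbb{T}}
\def\a{\alpha}
\def\g{\gamma}
\def\o{\omega}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\M{\mathcal{M}}
\def\p{\mathcal{P}}
\def\HS{\mathrm{HS}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{\Alph{alem}}

\begin{document}
\title[]{On Lusin's Problem for Faber and Szeg\H{o} Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carleson's theorem, Faber series, Szeg\H{o} polynomials,
Grunsky operator, quadratic phase.}

\begin{abstract}
We determine how smooth a Jordan curve has to be for Carleson's theorem
to hold for Faber series and for series in the polynomials orthonormal
on the curve. In both cases the theorem holds on all curves whose
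tangent has modulus of continuity $\o$ if and only if
$\o(t)=O(1/\log\frac1t)$. In particular, some $C^1$ domain carries a
function, holomorphic inside and continuous up to the boundary, whose
Faber series diverges at every boundary point and whose orthogonal
expansion diverges almost everywhere. The divergence comes from a
resonance between a quadratic phase in the function and the opposite
phase in the curve.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Omega$ be the interior of a $C^1$ Jordan curve $\Gamma$. Let
$\Psi$ map $\{|w|>1\}$ conformally onto the exterior of $\Gamma$, with
$\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$, and put $\Phi=\Psi^{-1}$.
A function $f$ in the Smirnov class $E^p(\Omega)$, $p>1$, has two
classical expansions in polynomials, with partial sums
$$S_Nf:=\sum_{n=0}^N\widehat{f\circ\Psi}(n)\,F_n\,,\qquad
\Pi_Nf:=\sum_{n=0}^N\langle f,p_n\rangle\,p_n\,.$$
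Here the Faber polynomial $F_n$ is the polynomial part of $\Phi^n$ at
infinity, and the Szeg\H{o} polynomials $p_n$ are orthonormal in
$L^2(\Gamma,ds/2\pi)$, with positive leading coefficients. For the unit
disc both expansions are the Taylor series, and they converge almost
everywhere on the boundary by the solution of Lusin's problem due to
Carleson \cite{C} and Hunt \cite{H}.

Let $\o$ be a modulus of continuity, that is, a continuous increasing
concave function with $\o(0)=0$. We write $\Gamma\in C^{1,\o}$ if the
unit tangent of $\Gamma$, as a function of arc length, has modulus of
continuity $O(\o)$. The dividing line turns out to be the condition
\beq\label{DL}
\limsup_{t\to0}\ \o(t)\log\tfrac1t<\infty\,.
\eeq

\begin{thm}
i) Assume \eqref{DL}, and let $\Gamma\in C^{1,\o}$ and $1<p<\infty$. Then
\begin{align}
\big\|\sup_N|S_Nf|\big\|_{L^p(\Gamma)}&\lesssim_{p,\Gamma}
\|f\|_{L^p(\Gamma)}\,,&& f\in E^p(\Omega),\label{maxF}\\
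\big\|\sup_N|\Pi_Nf|\big\|_{L^2(\Gamma)}&\lesssim_{\Gamma}
\|f\|_{L^2(\Gamma)}\,,&& f\in E^2(\Omega),\label{maxS}
\end{align}
and the respective series converge to $f$ almost everywhere on $\Gamma$.

ii) If \eqref{DL} fails, there are a curve $\Gamma\in C^{1,\o}$,
arbitrarily close to the unit circle in the $C^{1,\o}$ norm, and a
function $f$, holomorphic in $\Omega$ and continuous on
$\overline\Omega$, such that
$$\sup_N|S_Nf|=\infty\ \text{ everywhere on }\Gamma,\qquad
\sup_N|\Pi_Nf|=\infty\ \text{ almost everywhere on }\Gamma.$$
\end{thm}

Comparing the two parts, we get:

\begin{cor}
For either expansion, almost everywhere convergence holds for all
$\Gamma\in C^{1,\o}$ and all $f\in E^2(\Omega)$ if and only if $\o$
satisfies \eqref{DL}. In particular, Carleson's theorem fails on some
$C^1$ curves.
\end{cor}

The classical results on the boundary behaviour of Faber series concern
uniform convergence, under conditions on both $f$ and $\Gamma$; see
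K\"ovari and Pommerenke \cite{KP}, Lesley, Vinge and Warschawski
\cite{LVW}, and the book \cite{S2}. For norm estimates in $E^p$ see, for
example, \cite{GI}. Gaier \cite{G} showed that the Faber operator
$w^n\mapsto F_n$ is bounded in the uniform norm for piecewise Dini-smooth
curves and unbounded for a certain quasicircle. When $\Gamma$ is
Dini-smooth, {\it i.e.} $\int_0\o(t)\,dt/t<\infty$, this operator differs
from the identity by a kernel with an integrable majorant, so that
\eqref{maxF} is an immediate consequence of the Carleson--Hunt theorem.
Condition \eqref{DL} is strictly weaker and gives no such majorant. For
Szeg\H{o} polynomials on curves with H\"older continuous tangent see
Suetin \cite{S1}, and for almost everywhere convergence of orthogonal
polynomial series on an interval, with a Dini condition on the weight,
see Badkov \cite{B}. We know of no earlier example of a smooth curve on
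which either expansion of an $E^2$ function diverges on a set of positive
measure. We do not address the analogue of \eqref{maxS} for $p\ne2$.

The mechanism behind ii) is easiest to see in the time-frequency plane.
Let $g$ be a chirp, that is, a bounded function whose local frequency
grows linearly with the position. Cutting $g$ off in frequency then also
cuts it off in space. We perturb the curve so that $\Psi'$ contains the
term $\ep\bar g$. The product of $\bar g$ with a partial sum of $g$ no
longer oscillates, and it has a jump that can be moved to any point by the
choice of $N$. The Cauchy integral turns this jump into a logarithm. This
use of quadratic phases is due to Fefferman \cite{F} for double Fourier
series and, in the bilinear form needed here, to Muscalu, Tao and Thiele
\cite{MTT}. What we add is that their unbounded operator is the first
variation of both expansions with respect to the curve, together with
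control of the higher variations. For i) we show that, under \eqref{DL},
the curve affects frequencies above $n$ only by $O(1/\log n)$, which
exactly pays for that logarithm.

Sections 2 and 3 fix the notation and move the problem to the circle.
Section 4 constructs the chirp and the perturbed curve. The two
propositions on which the Theorem rests are stated in Section 5, applied
in Section 6 and proved in Section 7. The Appendix collects four standard
lemmas.

\section{\bf Notations and classical facts}

The unit circle $\TT$ carries normalized measure $m$, and
$w=e^{i\theta}$. We write $\p_N$ for the polynomials of degree at most
$N$, $P_N$ for the Fourier projection onto $\p_N$, and $P_-$ for the
projection onto the negative frequencies. The operator and
Hilbert--Schmidt norms on $L^2$ are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. The
Hardy--Littlewood maximal operator on $\Gamma$ is $\M$, and
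$\M_r\vp:=(\M|\vp|^r)^{1/r}$.

Let $\g$ be the positively oriented arc length parametrization of
$\Gamma$. We identify functions on $\Gamma$ with periodic functions of
$s$, and $|s-s'|$ denotes the periodic distance. We use the following
facts about $C^1$ curves.

\begin{itemize}
\item The function $\arg\Psi'$ is continuous up to $\TT$, the unit tangent
at $\Psi(w)$ is $iw\,e^{i\arg\Psi'(w)}$, and $(\Psi')^{\pm1}$ belong to the
Hardy class $H^q$ of the exterior disc for all $q<\infty$
(\cite[Ch.~3]{P}). By Cauchy--Schwarz, the correspondence between $\theta$
and $s$ is therefore H\"older of order $\frac12$ in both directions.
\item $\Omega$ is a Smirnov domain. Hence polynomials are dense in
$E^p(\Omega)$, and a continuous function $f$ on $\Gamma$ with
$\int_\Gamma f z^k\,dz=0$ for all $k\ge0$ extends to a function
holomorphic in $\Omega$ and continuous on $\overline\Omega$
(\cite[Ch.~10]{D}).
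\item The interior boundary values of the Cauchy integral of
$\vp\in L^p(\Gamma)$ are given by the Plemelj formula
\beq\label{plem}
C\vp(s)=\frac{\vp(s)}2+\frac1{2\pi i}\,p.v.\!\int
\frac{\vp(s')\,\g'(s')}{\g(s')-\g(s)}\,ds'\,.
\eeq
\end{itemize}

We also use the weighted Carleson--Hunt theorem of Hunt and Young
\cite{HY}: the operator $h\mapsto\sup_N|P_Nh|$ is bounded on $L^p(\TT,v)$
whenever $1<p<\infty$ and $v$ is a Muckenhoupt $A_p$ weight.

\section{\bf Transfer to the circle}

We treat the two expansions together by means of a parameter
$\a\in\{0,\frac12\}$. For a polynomial $h$, let $T^\a h$ be the polynomial
part at infinity of $(h\circ\Phi)(\Phi')^\a$, and set
$U^\a f:=(f\circ\Psi)(\Psi')^\a$. Then $T^\a$ is a bijection of each
$\p_N$, and
\beq\label{G}
U^\a T^\a h=h+G^\a h\,,
\eeq
where $G^\a h\in L^2(\TT)$ has only negative frequencies. The operator
$G^\a=G^\a_\Psi$ is a version of the Grunsky operator.

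Suppose that $\Psi$ extends univalently across $\TT$. By Cauchy's formula,
$T^\a h(z)$ is the integral of
$\frac1{2\pi i}h(u)\Psi'(u)^{1-\a}(\Psi(u)-z)^{-1}$ over a large circle.
Hence
\beq\label{ker}
G^\a_\Psi h(w)=\frac1{2\pi i}\int_\TT k_\Psi(u,w)h(u)\,du\,,\quad
k_\Psi(u,w):=\frac{\Psi'(u)^{1-\a}\Psi'(w)^\a}{\Psi(u)-\Psi(w)}-\frac1{u-w}\,,
\eeq
and $k_\Psi$ is holomorphic near $\TT\times\TT$.

For $\a=0$ we have $T^0w^n=F_n$, so that
\beq\label{fab}
S_Nf=T^0P_N(f\circ\Psi)\,,\qquad S_NT^0h=T^0P_Nh\,.
\eeq

For $\a=\frac12$ the map $U:=U^{1/2}$ is unitary from $L^2(\Gamma)$ to
$L^2(\TT)$. Write $G=G^{1/2}$. By \eqref{G}, the Gram matrix of the
polynomials $T^{1/2}w^k$, $k\le d$, is the matrix $I+G^*G$ on $\p_d$.
Factor it as $R^*R$, with $R$ upper triangular and with positive diagonal
(the Cholesky factorization). The factors for different $d$ are the upper
left corners of one infinite matrix. Then $Up_k=(I+G)R^{-1}w^k$, and so
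\beq\label{sze}
U\,\Pi_NT^{1/2}h=(I+G)R^{-1}P_NR\,h\,.
\eeq

\section{\bf The interaction between a chirp and the curve}

\subsection{The chirp}
Let $M$ be a large integer and put $L:=\log M$, $J:=\lfloor
M^{1/10}\rfloor$. For $1\le j\le 2J$ define
$$\theta_j:=\frac{2\pi j}{J}\,,\qquad
g_j(w):=w^{M+3J^2j}\,\sigma(\theta-\theta_j)\,,\qquad\text{where }\
\sigma(\theta):=\cos^{2J^2}\frac\theta2\,,$$
and let $g:=\sum_jg_j$. Since $\sigma$ is a trigonometric polynomial of
degree $J^2$, the spectra of the $g_j$ lie in disjoint subintervals of
$[M,M+7J^3]$, in increasing order. A sum of consecutive $g_j$ will be
called a \emph{block}. Each block has the form $(P_N-P_{N'})g$ with
$M\le N'<N\le 2M$. From $\sigma(\theta)\le e^{-J^2\theta^2/4}$,
$|\theta|\le\pi$, we get
\beq\label{bdd}
\sum_j|g_j|\lesssim1\quad\text{on }\TT.
\eeq

\begin{lem}\label{chirp}
We have $\|P_-(\bar g\,g)\|_\infty\lesssim1$. On the other hand, for every
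$w\in\TT$ there is a block $h_w$, depending measurably on $w$, such that
$|P_-(\bar g\,h_w)(w)|\gtrsim L$.
\end{lem}

\begin{proof}
Let $q=\sigma^2$ and let $\tilde q$ be its conjugate function, so that
$P_-q=\frac12(q-\hat q(0)-i\tilde q)$. The spectrum of $g_j\bar g_{j'}$ is
negative for $j'>j$ and positive for $j'<j$. Thus \eqref{bdd} gives, for
any set $\mathcal J$ of indices,
\beq\label{conj}
P_-\Big(\bar g\sum_{j\in\mathcal J}g_j\Big)(e^{i\theta})
=-\frac i2\sum_{j\in\mathcal J}\tilde q(\theta-\theta_j)+O(1)\,.
\eeq
The function $Q=\sum_{j=1}^{2J}q(\cdot-\theta_j)$ has nonnegative Fourier
coefficients. Hence $\|\tilde Q\|_\infty\le Q(0)\lesssim1$, which proves
the first claim.

Now let $10/J\le t\le\pi/2$. In the formula
$$\tilde q(t)=\frac1{2\pi}\int_0^\pi\big(q(t-s)-q(t+s)\big)\cot\frac s2\,ds$$
the integrand is nonnegative, because $q$ is an increasing function of
the cosine and $\cos(t-s)\ge\cos(t+s)$. For $t-1/J\le s\le t$ we have
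$q(t-s)\ge\frac12$, $q(t+s)\le\frac14$ and $\cot\frac s2\ge\frac1t$.
Therefore $\tilde q(t)\gtrsim1/(Jt)$. Given $w=e^{i\theta}$ with
$2\pi\le\theta<4\pi$, take
$\mathcal J=\{j: 10/J\le\theta-\theta_j\le\pi/2\}$. The sum in
\eqref{conj} is then $\gtrsim\log J\gtrsim L$.
\end{proof}

\subsection{The perturbed curve}
For a function $F$ on $\TT$ put
$$\|F\|_\o:=\|F\|_\infty+\sup_{u\ne w}\frac{|F(u)-F(w)|}{\o(|u-w|)}\,.$$
Fix $0<\eta_0\le\frac14$. We call $\Psi$ \emph{admissible} if it is
holomorphic in $\{|w|>r\}$ for some $r<1$, $\Psi(w)=w+O(1/w)$ at infinity,
and $\|\Psi'-1\|_\o<\eta_0$. Two points outside a disc can be joined,
outside the disc, by a path of length at most $\frac\pi2$ times their
distance. Consequently
\beq\label{bil}
|\Psi(u)-\Psi(w)-(u-w)|\le\tfrac12|u-w|\qquad(|u|,|w|\ge1)\,.
\eeq
The same holds slightly inside $\TT$, so \eqref{ker} applies to admissible
maps.

Fix an admissible $\Psi_0$ and a number $\Lambda\ge1$. Regard $\bar g$ as
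a polynomial in $1/w$, and let $\chi$ be its primitive vanishing at
infinity. It has $O(J^3)$ coefficients, each of size $O(1/M)$, so
$\|\chi\|_\infty\lesssim J^3/M$. Define
\beq\label{pert}
\Psi:=\Psi_0\circ\psi\,,\qquad\psi(w):=w+\ep\chi(w)\,,\qquad
\ep:=e^{i\vartheta}\Lambda/L\,,\quad\vartheta\in\mathbb R\,.
\eeq
Whenever we work with \eqref{pert}, $M$ is large in terms of $\Psi_0$ and
$\Lambda$, while \emph{the implied constants depend only on $\Psi_0$}.

By Bernstein's inequality, $|\Psi'-\Psi_0'|\lesssim|\ep|$ and
$|\Psi''-\Psi_0''|\lesssim|\ep|M$ on $\TT$. In particular $\Psi$ too is
univalent across $\TT$. Concavity gives $\min(1,Mt)\le\o(t)/\o(1/M)$, and
hence
\beq\label{close}
\|\Psi'-\Psi_0'\|_\o\lesssim\frac{\Lambda}{\o(1/M)\log M}\,.
\eeq

\begin{lem}\label{var}
For $\a\in\{0,\frac12\}$ we have
\beq\label{exp}
G^\a_\Psi=G_0+E+\ep\,G_1+G_2\,,
\eeq
where $G_0=G^\a_{\Psi_0}$, the operator $G_1$ does not depend on $\ep$, and
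$$\|G_0\|_{\HS}\lesssim1\,,\quad\|E\|_{\HS}\lesssim|\ep|\,,\quad
\|G_1\|\lesssim1\,,\quad\|G_2\|\lesssim|\ep|^2\,.$$
Moreover, for every block $h$,
\beq\label{main}
G^\a_\Psi h=-(1-\a)\,\ep\,P_-(\bar g\,h)+O(1)\quad\text{uniformly on }\TT.
\eeq
\end{lem}

\begin{proof}
From \eqref{ker} and the chain rule,
$$k_\Psi(u,w)=k_\psi(u,w)+\psi'(u)^{1-\a}\psi'(w)^\a\,
k_{\Psi_0}(\psi(u),\psi(w))\,.$$
The last term equals $k_{\Psi_0}(u,w)+O(|\ep|)$. Thus
$G^\a_\Psi=G_0+E+G^\a_\psi$, where the kernels of $G_0$ and $E$ are $O(1)$
and $O(|\ep|)$.

Now let $\ep$ vary in a small complex disc of absolute radius. On this
disc $k_\psi$ is holomorphic in $\ep$, and $\|G^\a_\psi\|\lesssim1$ by
Lemma \ref{cau}. Also $|k_\psi|\lesssim\min(M,|u-w|^{-1})$, since $\psi'$
is close to $1$ and $|\psi''|\lesssim M$. As $k_\psi=0$ at $\ep=0$,
Cauchy's estimates give $G^\a_\psi=\ep G_1+G_2$ with the stated norm
bounds, and they show that the kernel of $G_2$ is
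$O(|\ep|^2\min(M,|u-w|^{-1}))$. For $\ep$ as in \eqref{pert} and a block
$h$, it follows that
$$\|(G_0+E+G_2)h\|_\infty\lesssim1+|\ep|^2L\lesssim1\,.$$

It remains to compute $G_1h$. By \eqref{G},
$G^\a_\psi h=P_-\big((h_\ep\circ\psi)(\psi')^\a\big)$, where the polynomial
$h_\ep$ depends holomorphically on $\ep$ and $h_0=h$. Differentiating at
$\ep=0$, and using that $P_-$ annihilates polynomials, we find
$$G_1h=P_-(\chi h'+\a\chi'h)=-(1-\a)P_-(\bar g\,h)+P_-\big((\chi h)'\big)\,.$$
The Laurent polynomial $\chi h$ has degree $O(J^3)$ and coefficients
$O(J^3/M)$. The last term is therefore $O(J^9/M)=O(1)$.
\end{proof}

\section{\bf The two main propositions}

The first proposition measures the effect of the curve on high
frequencies.

\begin{prop}\label{p1}
Assume \eqref{DL}. Let $\Gamma\in C^{1,\o}$, $1<p<\infty$ and
$1<r<\min(p,2)$. Let $n$ be large, let $h$ be a polynomial with $P_nh=0$,
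and put $\vp=(h\circ\Phi)(\Phi')^\a$. Then
\beq\label{norm}
\|T^\a h-\vp\|_{L^p(\Gamma)}\lesssim\frac{\|\vp\|_{L^p(\Gamma)}}{\log n}\,.
\eeq
If in addition $\a=0$ and $h\in\p_{n^2}$, then almost everywhere on $\Gamma$
\beq\label{point}
|T^0h-\vp|\lesssim\M\M_r\vp+\|\vp\|_{L^p(\Gamma)}\,.
\eeq
The constants and the threshold for $n$ depend only on $\Gamma$, $p$, $r$.
\end{prop}

The second produces large oscillations after an arbitrarily small change
of the curve.

\begin{prop}\label{p2}
Assume that \eqref{DL} fails. Let $\Psi_0$ be admissible, $\eta>0$ and
$N_0\ge1$. For each of the two properties below there are an admissible
$\Psi$ with $\|\Psi'-\Psi_0'\|_\o<\eta$ and a polynomial $f$ with
$|f|\le\eta$ on $\Gamma=\Psi(\TT)$ having that property:

a) $\sup_{N,N'\ge N_0}|S_Nf-S_{N'}f|\circ\Psi>1/\eta$ on all of $\TT$;

b) $\sup_{N,N'\ge N_0}|\Pi_Nf-\Pi_{N'}f|\circ\Psi>1/\eta$ on a set of
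measure greater than $1-\eta$.
\end{prop}

\section{\bf Proof of the Theorem}

Both expansions reproduce polynomials, which are dense in $E^p(\Omega)$.
So for part i) it suffices to prove \eqref{maxF} and \eqref{maxS}. We cut
the frequencies at the points $n_i:=2^{2^i}$, $i\ge i_0$, with $i_0$ so
large that Proposition \ref{p1} applies. Note that $n_{i+1}=n_i^2$. The
finitely many terms of index at most $n_{i_0}$ are harmless, and we omit
them.

\subsection{Convergence of Faber series}
For $n_i<N\le n_{i+1}$ let
$$h_{i,N}:=(P_N-P_{n_i})(f\circ\Psi)\,,\qquad
e_{i,N}:=T^0h_{i,N}-h_{i,N}\circ\Phi\,.$$
Put $H:=2\sup_N|P_N(f\circ\Psi)|\circ\Phi$. Since $|\Psi'|\in A_p$ by Lemma
\ref{bmo}, the Hunt--Young theorem gives
$\|H\|_{L^p(\Gamma)}\lesssim\|f\|_{L^p(\Gamma)}$. By \eqref{fab},
$$\sup_{N>n_{i_0}}|S_Nf-S_{n_{i_0}}f|\le
H+\sum_i|e_{i,n_{i+1}}|+\sup_{i,N}|e_{i,N}|\,.$$
We have $|h_{i,N}\circ\Phi|\le H$. By \eqref{norm}, the $i$-th term of the
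sum has $L^p$ norm $\lesssim2^{-i}\|H\|_p$. By \eqref{point}, the last
supremum is $\lesssim\M\M_rH+\|H\|_p$. As $r<p$, this proves \eqref{maxF}.

\subsection{Convergence of Szeg\H{o} series}
Let $c=\sum_k\langle f,p_k\rangle w^k$ and $B:=(I+G)R^{-1}-I$, so that
$$U\,\Pi_Nf=P_Nc+BP_Nc\,.$$
Put $D_i=P_{n_{i+1}}-P_{n_i}$. We claim that
\beq\label{BD}
\|BD_i\|\lesssim2^{-i}\,.
\eeq
Take $y=D_iy$ with $\|y\|_2=1$, and write $z=R^{-1}y=z_1+z_2$, where
$z_1=P_{n_i}z$ and $z_2=D_iz$. Then $\|z\|_2^2+\|Gz\|_2^2=1$, so
\eqref{norm} gives $\|Gz_2\|_2\lesssim2^{-i}$. The function $(I+G)z$ is a
combination of the $Up_k$ with $k>n_i$, and is therefore orthogonal to
$(I+G)z_1$. This reads
$$\|z_1\|_2^2+\|Gz_1\|_2^2=-\langle Gz_2,Gz_1\rangle\,.$$
It follows that $\|z_1\|_2+\|Gz\|_2\lesssim2^{-i}$, and hence
$\|z_2\|_2^2=1+O(4^{-i})$.

In other words, on the range of $D_i$ the upper triangular matrix
$Z=D_iR^{-1}D_i$, which has positive diagonal, satisfies
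$\|Z^*Z-I\|\lesssim4^{-i}$. For $i_0$ large, Lemma \ref{chol} yields
$\|Z-I\|\lesssim4^{-i}\log n_{i+1}\lesssim2^{-i}$. Since
$By=(Z-I)y+z_1+Gz$, we have proved \eqref{BD}.

Now
$$\sup_{N>n_{i_0}}|B(P_N-P_{n_{i_0}})c|\le\sum_i|BD_ic|
+\Big(\sum_i\max_N|BP_ND_ic|^2\Big)^{1/2}.$$
By \eqref{BD} the first sum has $L^2$ norm $\lesssim\|c\|_2$. By \eqref{BD}
and Lemma \ref{rm},
$$\big\|\max_N|BP_ND_ic|\big\|_2\lesssim2^{-i}\log n_{i+1}\,\|D_ic\|_2
\lesssim\|D_ic\|_2\,,$$
so the second term also has norm $\lesssim\|c\|_2$. Together with the
Carleson--Hunt theorem for $P_Nc$, this gives \eqref{maxS}.

\subsection{Divergence}
Assume that \eqref{DL} fails. Consider the pairs $(\Psi',f\circ\Psi)$ with
$\Psi$ admissible and $f$ a polynomial, and let $\mathcal X$ be their
closure in the norm $\|\cdot\|_\o+\|\cdot\|_\infty$. This is a complete
metric space.

Every element of $\mathcal X$ again has the form $(\Psi',f\circ\Psi)$.
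Indeed, \eqref{bil} passes to the limit, so $\Psi$ is the exterior map of
a curve $\Gamma\in C^{1,\o}$, with $\|\Psi'-1\|_\o\le\eta_0$. The
identities $\int_\TT(f\circ\Psi)\Psi^k\Psi'\,dw=0$, $k\ge0$, pass to the
limit as well, so $f$ is holomorphic in $\Omega$ and continuous on
$\overline\Omega$.

For fixed $N$, the functions $(S_Nf)\circ\Psi$ and $(\Pi_Nf)\circ\Psi$
depend continuously on the pair, in the uniform norm. This is because
$F_n$ is determined by finitely many Laurent coefficients of $\Psi$, and
$p_n\circ\Psi$ is obtained by orthonormalizing $1,\Psi,\dots,\Psi^n$ in
$L^2(\TT,|\Psi'|)$. Hence the sets
\begin{align*}
\mathcal U_k&:=\big\{\sup\nolimits_N|S_Nf|\circ\Psi>k
\text{ on all of }\TT\big\}\,,\\
\mathcal V_k&:=\big\{m\big(\sup\nolimits_N|\Pi_Nf|\circ\Psi>k\big)>1-1/k\big\}
\end{align*}
are open in $\mathcal X$; for $\mathcal U_k$ we use the compactness of
$\TT$.

They are also dense. Given an admissible $\Psi_0$ and a polynomial $f_0$,
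apply Proposition \ref{p2} with $N_0>\deg f_0$ and $\eta<1/(2k)$. For
$N\ge N_0$ both $S_N$ and $\Pi_N$ fix $f_0$. Thus the pair
$(\Psi',(f_0+f)\circ\Psi)$ lies in $\mathcal U_k$ in case a) and in
$\mathcal V_k$ in case b), and it tends to $(\Psi_0',f_0\circ\Psi_0)$ as
$\eta\to0$.

By Baire's theorem $\bigcap_k(\mathcal U_k\cap\mathcal V_k)$ is not empty.
Any of its elements has the properties required in part ii), and $\eta_0$
can be taken as small as we wish. \hfill$\Box$

\section{\bf The proofs of Propositions 1 and 2}

\subsection*{Proof of Proposition 1}

\emph{Step 1: removing the singularity.} We use the cancellation between
the Cauchy kernel and its conjugate. For $\a=0$ this leads to the double
layer potential, as in \cite{KP}, and for $\a=\frac12$ to the operator of
Kerzman and Stein \cite{KS}. On $\Gamma$ we have $|\Phi|=1$ and
$\g'=i\Phi|\Phi'|/\Phi'$, so
$$\overline{(\g')^{2\a}\vp}=(-i)^{2\a}\sum_{k>n}\overline{\hat h(k)}\,
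\Phi^{-k-2\a}(\Phi')^\a\,.$$
The right side is holomorphic outside $\Gamma$ and vanishes at infinity,
so $C$ annihilates it. Also $C\vp=T^\a h$. Therefore
$$T^\a h-\vp=C\vp-\vp+(\g')^{-2\a}\,
\overline{C\big(\overline{(\g')^{2\a}\vp}\big)}=K_\g\vp\,,$$
where, by \eqref{plem}, $K_\g$ is the principal value operator with kernel
$$\kappa_\g(s,s')=\frac1{2\pi i}\left[\frac{\g'(s')}{\g(s')-\g(s)}
-\Big(\frac{\g'(s')}{\g'(s)}\Big)^{2\a}\,
\overline{\Big(\frac{\g'(s')}{\g(s')-\g(s)}\Big)}\right].$$

Let $r'=r/(r-1)$. Divide $\TT$ into equal arcs $I$ of length
$\ell\approx n^{-1/(4r')}$, and let $\mathbb E$ be the operator of
averaging, with respect to arc length, over the arcs $\Psi(I)$. These have
length $O(\ell^{1/2})$. Let $\g_t$ be a standard mollification of $\g$ at
scale $t=\ell^{1/8}$, and define $K_{\g_t}$ by the same formula. We split
\beq\label{split}
K_\g\vp=(K_\g-K_{\g_t})\vp+K_{\g_t}(\vp-\mathbb E\vp)+K_{\g_t}\mathbb E\vp\,.
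\eeq

\emph{Step 2: the kernels.} By \eqref{DL},
$\|\g'-\g_t'\|_\infty\lesssim1/\log n$. Lemma \ref{cau} and the formula
for the kernel give
\beq\label{k1}
\|K_{\g_t}\|_{p\to p}\lesssim1\,,\quad
\|K_\g-K_{\g_t}\|_{p\to p}\lesssim\frac1{\log n}\,,\quad
|\kappa_\g-\kappa_{\g_t}|\lesssim\frac1{|s-s'|\log n}\,.
\eeq
Near the diagonal, $(s'-s)\kappa_{\g_t}$ is a bounded smooth function that
vanishes at $s'=s$, and its first two derivatives in $s'$ are $O(t^{-1})$
and $O(t^{-2})$. Hence
\beq\label{k2}
|\kappa_{\g_t}|\lesssim\min(t^{-1},|s-s'|^{-1})\,,\qquad
|\partial_{s'}\kappa_{\g_t}|\lesssim t^{-2}\,.
\eeq
Since $\vp-\mathbb E\vp$ has mean zero on each $\Psi(I)$, we obtain
\beq\label{k3}
\|K_{\g_t}(\vp-\mathbb E\vp)\|_\infty\lesssim t^{-2}\ell^{1/2}\|\vp\|_p
=\ell^{1/4}\|\vp\|_p\,.
\eeq

\emph{Step 3: the averages of $\vp$.} We show that
\beq\label{av}
|\mathbb E\vp|\lesssim\frac{\M_r\vp}{\log n}+\ell^2\|\vp\|_p\,.
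\eeq
Let $\beta=\log\Psi'$, let $\beta_I$ be its mean over $I$, and put
$\rho=e^{\operatorname{Re}\beta-\a\beta}$ and
$\rho_I=e^{\operatorname{Re}\beta_I-\a\beta_I}$. Then
$\vp\,ds=h\rho\,d\theta$, so
\beq\label{two}
\int_{\Psi(I)}\vp\,ds=\int_{\Psi(I)}\vp\,
\Big(1-\frac{\rho_I}{\rho\circ\Phi}\Big)\,ds+\rho_I\int_Ih\,d\theta\,.
\eeq
By Jensen's inequality, $|\Psi(I)|\ge\ell\,e^{\operatorname{Re}\beta_I}$.
Thus normalized arc length on $\Psi(I)$ has density at most
$e^{|\beta-\beta_I|}$ with respect to $d\theta/\ell$. Also
$|1-\rho_I/\rho|\le e^{2|\beta-\beta_I|}-1$. By H\"older's inequality and
Lemma \ref{bmo}, the first term in \eqref{two}, divided by $|\Psi(I)|$, is
$\lesssim\M_r\vp/\log n$ at each point of $\Psi(I)$.

For the second term, Jensen's inequality gives
$|\rho_I|/|\Psi(I)|\le\ell^{-1}e^{-\a\operatorname{Re}\beta_I}\lesssim\ell^{-2}$.
By the H\"older and Hausdorff--Young inequalities,
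$$\Big|\int_Ih\,d\theta\Big|\le2\sum_{k>n}\frac{|\hat h(k)|}k
\lesssim n^{-1/r'}\|h\|_{L^r(\TT)}\lesssim\ell^4\|\vp\|_p\,.$$
In the last step we used $r<p$ and $(\Psi')^{\pm1}\in L^q$ for all $q$.
This proves \eqref{av}. Inserting \eqref{k1}, \eqref{k3} and \eqref{av}
into \eqref{split}, we get \eqref{norm}.

\emph{Step 4: the pointwise bound.} Let $\a=0$ and $h\in\p_{n^2}$. By
\eqref{k2} and \eqref{av},
$$|K_{\g_t}\mathbb E\vp|\lesssim\log n\cdot\M(\mathbb E\vp)
\lesssim\M\M_r\vp+\|\vp\|_p\,.$$
In view of \eqref{k3}, only $(K_\g-K_{\g_t})\vp(s)$ remains. By
\eqref{k1}, the region $|s-s'|>n^{-8}$ contributes $O(\M\vp(s))$.

In the region $|s-s'|\le n^{-8}$ we use
$|\vp(s')-\vp(s)|\lesssim n^4\|\vp\|_p|s-s'|^{1/2}$, which follows from
$\|h'\|_\infty\le n^4\|h\|_1$ and the H\"older continuity of $\Phi$. It
allows us to replace $\vp(s')$ by $\vp(s)$ at a cost of $O(\|\vp\|_p)$. The
integrals of both kernels over this region are bounded. For
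$\kappa_{\g_t}$ this follows from \eqref{k2}. For $\kappa_\g$ it holds
because $\kappa_\g=\frac1\pi\partial_{s'}\arg(\g(s')-\g(s))$ and $\g$ is
$C^1$. The remaining contribution is thus $O(|\vp(s)|)$, and \eqref{point}
follows. \hfill$\Box$

\subsection*{Proof of Proposition 2}

We use the map \eqref{pert}. First we fix $\Lambda$, large in terms of
$\Psi_0$ and $\eta$. Then we let $M\to\infty$ along a sequence on which
$\o(1/M)\log M\to\infty$. By \eqref{close}, $\Psi$ is eventually admissible
and $\|\Psi'-\Psi_0'\|_\o<\eta$.

Put $f_\a:=T^\a g$. By \eqref{G}, \eqref{main} and the first part of Lemma
\ref{chirp},
$$|f_\a|\le C_0\quad\text{on }\Gamma,$$
with $C_0$ independent of $\Lambda$. We shall take $f=\eta f_\a/C_0$.

\emph{Property a).} Let $\a=0$. Given $w\in\TT$, write the block of Lemma
\ref{chirp} as $h_w=(P_N-P_{N'})g$, where $N,N'\ge M\ge N_0$. By
\eqref{fab}, \eqref{G} and \eqref{main},
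$$|S_Nf_0-S_{N'}f_0|(\Psi(w))=|h_w(w)+G^0_\Psi h_w(w)|\ge c\Lambda-O(1)\,,$$
with an absolute $c>0$. For large $\Lambda$ this proves a).

\emph{Property b).} Let $\a=\frac12$. The difficulty is that the matrix $R$
in \eqref{sze} may change the partial sums by as much as $\Lambda^2$, which
exceeds the main term. We show that this change is essentially
independent of $\vartheta=\arg\ep$, and then average over $\vartheta$.

All operators below are restricted to $\p_{2M}$, and $G=G^{1/2}_\Psi$. Let
$R$, $R_0$ and $R_*$ be the Cholesky factors of
$$A=I+G^*G\,,\qquad A_0=I+G_0^*G_0\,,\qquad A_*=A_0+|\ep|^2G_1^*G_1\,.$$
Note that $R_*$ does not depend on $\vartheta$. We write $X=O(a,b)$ if $X$
is the sum of an operator with Hilbert--Schmidt norm $O(a)$ and an operator
with norm $O(b)$. By Lemma \ref{var},
$$G=O(1,|\ep|)\,,\quad A_0-I=O(1,0)\,,\quad A_*-A_0=O(0,|\ep|^2)\,,\quad
A-A_*=O(|\ep|,|\ep|^3)\,.$$
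In the last relation, the Hilbert--Schmidt part collects the terms
containing $G_0$ or $E$, and both parts are self-adjoint. Applying Lemma
\ref{chol} to one part at a time, we get
\beq\label{RR}
R_0^{\pm1}-I=O(1,0)\,,\quad R_*^{\pm1}-R_0^{\pm1}=O(0,|\ep|^2L)\,,\quad
R^{\pm1}-R_*^{\pm1}=O(|\ep|,|\ep|^3L)\,.
\eeq
The matrices $R_0-I$ for different $M$ are the corners of a single
infinite matrix, which is Hilbert--Schmidt by \eqref{RR}. As $g$ has
spectrum in $[M,2M]$, we have $\|(R_0-I)g\|_2\to0$. Since $|\ep|=\Lambda/L$,
\eqref{RR} then gives
\beq\label{Rg}
\|(R-I)g\|_2\to0\quad\text{as }M\to\infty,\text{ uniformly in }\vartheta.
\eeq

For an operator $X:\p_{2M}\to L^2(\TT)$ let $[X]$ denote the norm of
$c\mapsto\max_N|XP_Nc|$ on $L^2$. By Lemma \ref{rm}, $X=O(a,b)$ implies
$[X]\lesssim a+bL$. By the Carleson--Hunt theorem, $[I]\lesssim1$. Write
$$(I+G)R^{-1}=R_*^{-1}+G+B\,,\qquad B:=(R^{-1}-R_*^{-1})+G(R^{-1}-I)\,.$$
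By \eqref{RR} we have $R^{-1}-I=O(1,|\ep|^2L)$, and so $B=O(1,|\ep|^3L)$.
Therefore
$$[B]\lesssim1+\Lambda^3/L\lesssim1\,,\qquad[R_*^{-1}]+[G]\lesssim\Lambda^2\,.$$
Combining these bounds with \eqref{sze} and \eqref{Rg}, we obtain for large
$M$ and all $N\le2M$
\beq\label{fin}
U\,\Pi_Nf_{1/2}=R_*^{-1}P_Ng+GP_Ng+r_N\,,\qquad
\big\|\max_N|r_N|\big\|_2\lesssim1\,,
\eeq
where $r_N=BP_Ng+(I+G)R^{-1}P_N(R-I)g$.

For $w\in\TT$ choose $N$ and $N'$ as in a). By \eqref{fin} and
\eqref{main},
$$U(\Pi_N-\Pi_{N'})f_{1/2}\,(w)=x(w)+e^{i\vartheta}y(w)+e_\vartheta(w)\,,$$
where $\|e_\vartheta\|_2\lesssim1$ and the functions
$$x(w):=(R_*^{-1}h_w)(w)\,,\qquad
y(w):=-\frac{\Lambda}{2L}\,P_-(\bar g\,h_w)(w)$$
do not depend on $\vartheta$. By Lemma \ref{chirp}, $|y(w)|\gtrsim\Lambda$.
So for each $w$, the proportion of $\vartheta\in[0,2\pi]$ for which
$|x(w)+e^{i\vartheta}y(w)|\le2\sqrt\Lambda$ is $O(\Lambda^{-1/2})$. By
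Fubini's theorem there is a $\vartheta$ for which this inequality holds only
on a set of $w$ of measure $O(\Lambda^{-1/2})$. By Chebyshev's inequality,
$|e_\vartheta|\le\sqrt\Lambda$ outside a set of measure $O(\Lambda^{-1})$.
Outside these two sets,
$$|\Pi_Nf_{1/2}-\Pi_{N'}f_{1/2}|(\Psi(w))\ge\tfrac12\sqrt\Lambda\,.$$
For large $\Lambda$ this proves b). \hfill$\Box$

\section{\bf Appendix - Results on conformal maps and matrices}

The lemmas below are known in substance. We include their proofs in the
form used above.

\begin{alem}\label{bmo}
Assume \eqref{DL}, and let $\Gamma\in C^{1,\o}$, $\beta=\log\Psi'$ and
$1\le q<\infty$. For all sufficiently short arcs $I\subset\TT$,
$$\Big(\frac1{|I|}\int_I\big(e^{2|\beta-\beta_I|}-1\big)^q\,d\theta\Big)^{1/q}
\lesssim_{q,\Gamma}\frac1{\log(1/|I|)}\,.$$
Consequently $|\Psi'|\in A_p$ for every $p>1$.
\end{alem}

\begin{proof}
Put $\o_0(t)=1/\log(100/t)$. By Section 2, $v=\operatorname{Im}\beta$ has
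modulus of continuity $O(\o_0)$. Up to sign and an additive constant,
$\operatorname{Re}\beta$ is the conjugate function of $v$. Subtract from
$v$ its value at the centre of $I$, and split the result into its parts on
and off the doubled arc $2I$. Apply the $L^2$ bound for the conjugate
function to the first part, and the smoothness of the kernel to the second.
This shows that the mean oscillation of $\beta$ on $I$ is
$$\lesssim\o_0(|I|)+|I|\int_{|I|}^{\pi}\frac{\o_0(t)}{t^2}\,dt
\lesssim\o_0(|I|)\,.$$
The same bound holds on all subarcs of $I$, so the John--Nirenberg
inequality gives the stated estimate. It implies the $A_p$ condition on
short arcs. On long arcs that condition follows from
$(\Psi')^{\pm1}\in L^q$.
\end{proof}

\begin{alem}\label{cau}
Let $\g$ be a regular $C^1$ parametrization of a Jordan curve, and let
$1<p<\infty$. There is $c>0$ such that, for all $C^1$ functions $\tilde\g$
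of the same period with $\|\tilde\g'-\g'\|_\infty\le c$, the principal value
operators $H_{\tilde\g}$ with kernel $(\tilde\g(s')-\tilde\g(s))^{-1}$ are
uniformly bounded on $L^p$, and
$$\|H_{\tilde\g}-H_\g\|_{p\to p}\lesssim\|\tilde\g'-\g'\|_\infty\,.$$
\end{alem}

\begin{proof}
Away from the diagonal the kernels are uniformly bounded. On short
intervals $\tilde\g$ differs from a nonconstant affine function by a
function with small Lipschitz constant. Calder\'on's theorem on the Cauchy
integral on such curves \cite{Ca} gives the existence of the principal
values and a uniform bound for the truncated operators. For the last claim,
apply the Schwarz lemma to the truncations of
$H_{\g+\lambda(\tilde\g-\g)}-H_\g$, which are holomorphic and uniformly
bounded in the disc $|\lambda|<c/\|\tilde\g'-\g'\|_\infty$.
\end{proof}

\begin{alem}\label{rm}
Let $X$ be a linear map from the span of $d$ consecutive monomials into
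$L^2(\TT)$. Then
$$\big\|\max_N|XP_Nc|\big\|_2\lesssim
\min\big(\|X\|\log2d,\ \|X\|_{\HS}\big)\,\|c\|_2\,.$$
\end{alem}

\begin{proof}
The first bound is the Rademacher--Menshov argument. Every initial segment
of indices is a disjoint union of dyadic intervals, at most one of each
length. If $c_\Delta$ denotes the part of $c$ with spectrum in $\Delta$,
then for each of the $O(\log 2d)$ lengths,
$\sum_\Delta\|Xc_\Delta\|_2^2\le\|X\|^2\|c\|_2^2$. The second bound follows
from $|XP_Nc|\le\|c\|_2(\sum_k|Xw^k|^2)^{1/2}$.
\end{proof}

The last lemma is a perturbation bound for the Cholesky factorization; see
\cite{DOV} for results of this type.

\begin{alem}\label{chol}
Let $A$ and $A'$ be self-adjoint $d\times d$ matrices with spectra in
$[a^{-1},a]$, and let $R$ and $R'$ be their Cholesky factors. Then
$$\|R^{\pm1}-(R')^{\pm1}\|\lesssim_a\|A-A'\|\log2d\,,\qquad
\|R^{\pm1}-(R')^{\pm1}\|_{\HS}\lesssim_a\|A-A'\|_{\HS}\,.$$
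\end{alem}

\begin{proof}
Let $R_t$ be the Cholesky factor of $A+t(A'-A)$, $0\le t\le1$. Then
$\|R_t^{\pm1}\|\le\sqrt a$. The matrix $Y=\dot R_tR_t^{-1}$ is upper
triangular with real diagonal, and
$$Y+Y^*=(R_t^{-1})^*(A'-A)R_t^{-1}\,.$$
So $Y$ is the upper triangular part of the right side, with the diagonal
halved. This operation is a contraction in the Hilbert--Schmidt norm and
has norm $O(\log2d)$ in the operator norm \cite{KwP}. It remains to
integrate $\dot R_t=YR_t$ and $\frac d{dt}R_t^{-1}=-R_t^{-1}Y$.
\end{proof}

\end{document}
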